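\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\HX}{\hat X}
\newcommand{\HV}{\hat V}
\DeclareMathOperator{\Sign}{Sign}

\title{A short construction of Moriyama's invariant of\\
$3$--manifolds in $6$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriyama characterized by two axioms a rational invariant $\sigma(W,V,e)$ of a
closed $6$--manifold $W$, a $3$--submanifold $V$, and a suitable class
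$e\in H^2(W\setminus V;\Q)$. We give a short proof of his existence and
uniqueness theorem. The computation of a cobordism group in the original proof
is replaced by one observation: every such triple is induced from a space with
the rational cohomology of $BSO(3)$. This shows that a multiple of the triple
bounds, in every dimension not divisible by four. We also give brief
derivations of the formulas relating $\sigma$ to Haefliger's invariant and to
Milnor's triple linking number.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Haefliger \cite{H1,H2} classified smooth embeddings $S^3\to S^6$ by an integer
$H$, and Milnor \cite{Mi} classified algebraically split $3$--component links
up to link homotopy by an integer $\mu$. Moriyama \cite{M1} found that both
integers come from a single invariant $\sigma$, defined by signatures of
$4$--manifolds. The purpose of this paper is to simplify the proof of his main
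theorem, the existence and uniqueness of $\sigma$.

The invariant is defined on \emph{$e$-manifolds}. These are triples $(Z,X,e)$
in which $Z$ is a compact oriented manifold, $X$ is a proper oriented
submanifold of codimension $3$, and $e\in H^2(Z\setminus X;\Q)$ restricts to
the vertical Euler class on the normal sphere bundle of $X$. The dimension of
the triple is that of $Z$. Moriyama imposes the following conditions on a
rational--valued isomorphism invariant $\sigma$ of closed $6$--dimensional
$e$-manifolds.

\begin{axiom}\label{ax1}
$\sigma(-\alpha)=-\sigma(\alpha)$ and
$\sigma(\alpha\amalg\alpha')=\sigma(\alpha)+\sigma(\alpha')$.
\end{axiom}

\begin{axiom}\label{ax2}
$\sigma(\bd\beta)=\Sign X$ for every $7$--dimensional $e$-manifold
$\beta=(Z,X,e)$.
\end{axiom}

\subsection{Existence and uniqueness}

Write $m\alpha$ for the disjoint union of $m$ copies of $\alpha$. The difficult
step is the following statement, whose case $n=6$ is \cite[Theorem 1]{M1}.

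\begin{mainthm}\label{thm:cob}
Let $\alpha$ be a closed $e$-manifold of dimension $n\not\equiv0\pmod 4$. Then
$m\alpha$ is the boundary of an $e$-manifold for some integer $m>0$.
\end{mainthm}

The example $(\mathbb{C}P^{2k},\emptyset,0)$ shows that the condition on $n$ is
necessary. Here is the main theorem \cite[Theorem 2]{M1}. Quasi $e$-manifolds
and their self--linking number $\Lambda$ are recalled in
Section~\ref{sec:prelim}.

\begin{mainthm}[Moriyama]\label{thm:main}
Given a closed $6$--dimensional $e$-manifold $\alpha$, choose $m>0$ and an
$e$-manifold $(Z,X,e)$ with boundary $m\alpha$. The number
\[
  \sigma(\alpha)=\frac{\Sign X}{m}
\]
is determined by the isomorphism class of $\alpha$, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] Axioms~\ref{ax1} and~\ref{ax2} are satisfied by $\sigma$.
\item[\textup{(2)}] No other invariant satisfies both axioms.
\item[\textup{(3)}] $\sigma(\bd\beta)=\Sign X-4\Lambda(\beta)$ for every
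$7$--dimensional quasi $e$-manifold $\beta=(Z,X,e)$.
\end{enumerate}
\end{mainthm}

In \cite[Sections 3 and 4]{M1}, the bounding manifold is obtained by computing
the cobordism group $\Omega^e_6$ of $6$--dimensional $e$-manifolds. One
determines $\Omega_3(BSO(3))$, $\Omega_4(BSO(3))$ and $\Omega_6(K(\Q,2))$,
compares the last two by characteristic numbers of explicit generators, removes
the submanifold by a surgery, and proves the exactness of a sequence which
gives $\Omega_6^e\cong(\Q/\Z)^2$. The spin version in \cite{M2} follows the
same route, and we know of no other proof in the literature.

Our proof needs none of these steps. The sphere bundle of the universal bundle
over $BSO(3)$ is $BSO(2)$, and its Euler class is a rational equivalence
$BSO(2)\to K(\Q,2)$. Attaching the universal disk bundle to $K(\Q,2)$ by this
map therefore produces a space $P$ with
\[
  H^*(P;\Q)\cong H^*(BSO(3);\Q)=\Q[p_1].
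\]
Every closed $e$-manifold comes from a map to $P$, and a multiple of that map
bounds for degree reasons. The argument does not determine the group
$\Omega_6^e$, which Theorem~\ref{thm:main} does not require.

The method is that of Pontryagin and Thom \cite{Th}; indeed $P/K(\Q,2)$ is the
Thom space $MSO(3)$. Building universal spaces by attaching disk bundles is
also familiar from the cobordism theory of singular maps \cite{RS}. The spaces
$BSO(3)$ and $K(\Q,2)$, and the passage between them through sphere bundles,
already occur in \cite{M1} at the level of cobordism groups. What we add is to
glue the two spaces and use the rational equivalence. The deduction of
Theorem~\ref{thm:main} from Theorem~\ref{thm:cob} is a condensed form of
Moriyama's. No result of \cite{M1,M2} is assumed.

\subsection{Haefliger's invariant and the triple linking number}

When a pair $(W,V)$ has exactly one $e$-class $e$, we abbreviate
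$\sigma(W,V,e)$ to $\sigma(W,V)$. For completeness we include proofs of the two
evaluations \cite[Theorems 5 and 6]{M1}. They play no part in the proof of
Theorem~\ref{thm:main}.

\begin{mainthm}[Moriyama]\label{thm:H}
Every smooth embedding $f\colon S^3\to S^6$ satisfies
$\sigma(S^6,f(S^3))=-8H(f)$.
\end{mainthm}

A $3$--component link $L$ determines a union $M_L$ of six $3$--tori in
$T^3\times S^3$. Its definition and our sign conventions are given in
Section~\ref{sec:review}.

\begin{mainthm}[Moriyama]\label{thm:mu}
Every oriented algebraically split $3$--component link $L\subset S^3$ satisfies
$\sigma(T^3\times S^3,M_L)=-8\mu(L)$.
\end{mainthm}

The paper is organized as follows. Section~\ref{sec:prelim} collects the
definitions and the classical results we use. Theorems~\ref{thm:cob}
and~\ref{thm:main} are proved in Sections~\ref{sec:cob} and~\ref{sec:main}, and
Theorems~\ref{thm:H} and~\ref{thm:mu} in Sections~\ref{sec:H}
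and~\ref{sec:mu}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Homology, cohomology and characteristic classes have rational coefficients.
Manifolds are smooth, compact and oriented unless the context says otherwise,
and boundaries are oriented with the outward normal first.

Let $E$ be an oriented Euclidean vector bundle of rank $3$, with disk bundle
$D(E)$ and sphere bundle $\rho\colon S(E)\to{}$base. For a nonzero vector $v$,
orient $v^\perp$ so that $\R v\oplus v^\perp$ is positively oriented. The planes
$v^\perp$ form the vertical tangent bundle $F_E$ of $S(E)$. Its Euler class has
the value $2$ on each fiber. Since $\rho^*E\cong\R\oplus F_E$, we have
\begin{equation}\label{eq:square}
  e(F_E)^2=\rho^*p_1(E).
\end{equation}

A \emph{pair} $(Z,X)$ consists of a manifold and a properly embedded
submanifold of codimension $3$. The normal bundle is oriented by
$TZ|_X=TX\oplus\nu_X$ and identified with a tubular neighborhood, compatibly
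with the boundary. Put $\HX=S(\nu_X)$ and $F_X=F_{\nu_X}$, and let $Z_X$ be the
complement in $Z$ of the open unit disk bundle of $\nu_X$. It is a deformation
retract of $Z\setminus X$.

\subsection{$e$-manifolds and the self--linking number}

Suppose that $e\in H^2(Z\setminus X)$ has the value $2$ on every fiber of
$\HX$. By the Gysin sequence there is a unique $\gamma\in H^2(X)$, the
\emph{self--linking form}, with
\begin{equation}\label{eq:gamma}
  e|_{\HX}=e(F_X)+2\rho^*\gamma .
\end{equation}
If $\HX$ has a section $s$, pulling back by $s$ gives
\begin{equation}\label{eq:section}
  2\gamma=s^*e-e(s^\perp).
\end{equation}

\begin{definition}[\cite{M1}]
Such a class $e$ is an \emph{$e$-class} if $\gamma=0$. It is a \emph{quasi
$e$-class} if $\gamma|_{\bd X}=0$, that is, if it restricts to an $e$-class of
$(\bd Z,\bd X)$. The triple $\beta=(Z,X,e)$ is then an \emph{$e$-manifold} or a
\emph{quasi $e$-manifold}, respectively.
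\end{definition}

We put $-\beta=(-Z,-X,e)$ and
$\bd\beta=(\bd Z,\bd X,e|_{\bd Z\setminus\bd X})$, and call $\beta$
\emph{closed} if $\bd Z=\emptyset$. An \emph{isomorphism} is a diffeomorphism of
pairs preserving both orientations and the class $e$.

Let $X$ be a $4$--manifold and let $c,c'\in H^2(X)$ vanish on $\bd X$. Choose
lifts $\tilde c,\tilde c'\in H^2(X,\bd X)$ and set
$\int_Xcc'=\langle\tilde c\,\tilde c',[X,\bd X]\rangle$. The choices do not
matter, because $\tilde c\,\tilde c'=\tilde c\,c'=c\,\tilde c'$. The
\emph{self--linking number} of a $7$--dimensional quasi $e$-manifold is
\[
  \Lambda(\beta)=\int_X\gamma^2 .
\]
It is zero for $e$-manifolds.

\begin{remark}\label{rem:unique}
If $H^2(W)\to H^2(V)$ is injective, then $(W,V)$ has at most one $e$-class.
Indeed, the difference of two $e$-classes vanishes on $\HV$. By the
Mayer--Vietoris sequence it extends to a class on $W$ vanishing on $V$, and such
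a class is zero.
\end{remark}

\subsection{Classical results}

Apart from transversality and elementary algebraic topology, the proofs of
Theorems~\ref{thm:cob} and~\ref{thm:main} use the following facts.

\begin{enumerate}
\item[(A)] The rings $H^*(K(\Q,2))$, $H^*(BSO(2))$ and $H^*(BSO(3))$ are
polynomial on one generator. The generators are the fundamental class $a$, the
Euler class, and $p_1$, respectively \cite{GM,MS}.
\item[(B)] The oriented cobordism groups of a space $Y$ satisfy
$\Omega_n(Y)\otimes\Q\cong\bigoplus_{i+j=n}H_i(Y)\otimes\Omega_j$, and
$\Omega_j\otimes\Q=0$ unless $4\mid j$ \cite{Th,CF}.
\item[(C)] A closed $4$--manifold satisfies $\int_Xp_1(TX)=3\Sign X$ \cite{MS}.
The signature is additive when two $4$--manifolds are glued along their whole
boundaries (Novikov; see \cite[Section 7]{AS}).
\end{enumerate}

\section{Cobordism of $e$-manifolds}\label{sec:cob}

\subsection{The space $P$}

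Let $B=BSO(3)$ be the Grassmannian of oriented $3$--planes in $\R^\infty$,
regarded as the zero section of its tautological bundle $E$. Write $K=K(\Q,2)$.
Choose a map $\varphi\colon S(E)\to K$ with $\varphi^*a=e(F_E)$, and define
\[
  P=K\cup_\varphi D(E).
\]
The open set $U=P\setminus K$ is the open unit disk bundle of $E$. The open set
$P\setminus B$ deformation retracts radially onto $K$, so $a$ extends uniquely
to a class $u\in H^2(P\setminus B)$. On $U\setminus B$, this is the Euler class
of the plane bundle $v\mapsto v^\perp$.

\begin{lemma}\label{lem:P}
The group $\Omega_n(P)$ is torsion if $n\not\equiv0\pmod4$.
\end{lemma}

\begin{proof}
The space $S(E)$ is the quotient of the contractible space of orthonormal
$3$--frames in $\R^\infty$ by the group $SO(2)$ rotating the last two vectors.
So it is a model for $BSO(2)$, with universal bundle $F_E$. By (A), $\varphi^*$
is an isomorphism in all degrees. This map is the restriction
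$H^*(P\setminus B)\to H^*(U\setminus B)$, and excision gives
\[
  H^*(P,U)\cong H^*(P\setminus B,\,U\setminus B)=0 .
\]
Hence $H^*(P)\cong H^*(U)\cong\Q[p_1]$. The homology of $P$ thus lies in degrees
divisible by $4$, and (B) applies.
\end{proof}

\subsection{Maps to $P$}

Let $Z$ be a manifold and $g\colon Z\to P$ a continuous map. The preimage of the
closed disk bundle of radius $1/2$ is a compact neighborhood of $g^{-1}(B)$. It
is therefore mapped into the smooth manifold $E|_G$ for some
finite--dimensional Grassmannian $G\subset B$. Call $g$ \emph{transverse} if it
is smooth near $g^{-1}(B)$ and both $g$ and $g|_{\bd Z}$ are transverse there to
the zero section of $E|_G$.

If $g|_{\bd Z}$ is transverse, the relative approximation and transversality
theorems make $g$ transverse without changing it on $\bd Z$. The perturbation
takes place near the zero section, exactly as for maps to a Thom space
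\cite[\S18]{MS}.

For a transverse map, $X=g^{-1}(B)$ is a proper submanifold and the derivative
of $g$ identifies $\nu_X$ with $\xi=(g|_X)^*E$. This orients $\nu_X$ and hence
$X$. Set
\[
  \beta(g)=(Z,X,g^*u).
\]
By construction, $\bd\beta(g)=\beta(g|_{\bd Z})$.

\begin{lemma}\label{lem:PT}
For each transverse map $g$, the triple $\beta(g)$ is an $e$-manifold. Every
closed $e$-manifold has this form.
\end{lemma}

\begin{proof}
On a thin tubular neighborhood of $X$, view $g$ as a section of the pullback of
$E$. Radial parallel transport turns it into a smooth fiber--preserving map
$h\colon D(\nu_X)\to\xi$ vanishing exactly on $X$, and $g^*u=e(h^\perp)$ on
$\HX$. The maps $v\mapsto h(tv)/t$, $0<t\le1$, are nowhere zero on $\HX$. As
$t\to0$ they converge to the derivative $\nu_X\to\xi$, which is an orientation
preserving isomorphism. Hence $h^\perp\cong F_X$ as oriented bundles over $\HX$,
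and $g^*u$ is an $e$-class.

Now let $(W,V,e)$ be a closed $e$-manifold. A smooth classifying map
$\nu_V\to E$, preserving the metric and orientation of the fibers, gives a map
$f\colon D(\nu_V)\to P$. It sends $\HV$ into $K$, and there it pulls $a$ back to
$e(F_V)=e|_{\HV}$. Choose a map $W_V\to K$ representing $e$. Its restriction to
$\HV$ is homotopic to $f|_{\HV}$, because the two maps represent the same class.
By the homotopy extension property we may assume that they are equal. Together
they define a transverse map $f\colon W\to P$ with $\beta(f)=(W,V,e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cob}}

\begin{proof}
By Lemma~\ref{lem:PT}, $\alpha=\beta(f)$ for a transverse map $f\colon W\to P$.
By Lemma~\ref{lem:P}, some number $m>0$ of copies of $f$ bound a map
$g\colon Z\to P$. Make $g$ transverse, keeping it fixed on $\bd Z$. Then
$\beta(g)$ is an $e$-manifold with boundary $m\alpha$.
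\end{proof}

\begin{remark}
The appearance of $BSO(3)$ has a simple explanation. Suppose that $F_V$ extends
to an oriented plane bundle $F$ over $W_V$ with Euler class $e$. Then
$\R\oplus F$ glues along $\HV$ to the pullback of $\nu_V$ over $D(\nu_V)$. The
result is a rank $3$ bundle over $W$ with a section whose zero set is $V$. In
this case it suffices to extend a multiple of the bundle over a bounding
manifold, and then to extend the section generically. The space $P$ lets the
same argument work for all rational classes.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For a $7$--dimensional quasi $e$-manifold $\beta=(Z,X,e)$, put
\[
  q(\beta)=\Sign X-4\Lambda(\beta).
\]
This number is additive under disjoint union, and $q(-\beta)=-q(\beta)$.

\subsection{The signature identity}

The next statement corresponds to \cite[Propositions 5.3 and 5.5]{M1}. For
closed $4$--manifolds in $S^7$, the underlying identity goes back to Bo\'echat
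and Haefliger \cite{BH}.

\begin{proposition}\label{prop:q}
The number $q(\beta)$ depends only on the isomorphism class of $\bd\beta$.
\end{proposition}

\begin{proof}
Suppose first that $\beta$ is closed. Write $\varepsilon=e(F_X)$ and
$p=p_1(TX)$, and omit $\rho^*$ from the notation. On $\HX$ we have
$p_1(TZ)=p+\varepsilon^2$ by \eqref{eq:square}, and $e=\varepsilon+2\gamma$ by
\eqref{eq:gamma}. Thus
\[
  e\,\bigl(p_1(TZ)-e^2\bigr)\big|_{\HX}
  =(\varepsilon+2\gamma)(p-4\varepsilon\gamma-4\gamma^2)
  =\varepsilon\,(p-12\gamma^2),
\]
since $\varepsilon^2\gamma$, $p\gamma$ and $\gamma^3$ come from $H^6(X)=0$. The
class on the left extends over $Z_X$, whose boundary is $-\HX$, so its integral
is zero. Integrating first over the fibers and using (C), we get
\[
  0=2\int_X(p-12\gamma^2)=6\,q(\beta).
\]

Next let $\beta_i=(Z_i,X_i,e_i)$, $i=0,1$, have isomorphic boundaries. Glue them
to a closed pair $(Z,X)=(Z_0\cup-Z_1,\,X_0\cup-X_1)$. By the Mayer--Vietoris
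sequence, some $e\in H^2(Z\setminus X)$ restricts to both $e_i$. It has the
value $2$ on every normal sphere, so $\beta=(Z,X,e)$ is a closed quasi
$e$-manifold. Its self--linking form $\gamma$ restricts to the forms $\gamma_i$
of the $\beta_i$. In particular $\gamma$ vanishes on $V=\bd X_0$, and it lifts to
\[
  H^2(X,V)=H^2(X_0,\bd X_0)\oplus H^2(X_1,\bd X_1).
\]
The two components of a lift are lifts of $\gamma_0$ and $\gamma_1$. Squaring
gives $\Lambda(\beta)=\Lambda(\beta_0)-\Lambda(\beta_1)$. With Novikov
additivity, this yields $q(\beta_0)-q(\beta_1)=q(\beta)=0$.
\end{proof}

\subsection{The invariant $\sigma$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\sigma(\alpha)=q(\beta)/m$, where $\beta$ is any quasi $e$-manifold with
$\bd\beta\cong m\alpha$ and $m>0$. By Theorem~\ref{thm:cob} we may take for
$\beta$ an $e$-manifold $(Z,X,e)$, and then $q(\beta)=\Sign X$. If also
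$\bd\beta'\cong m'\alpha$, then $m'\beta$ and $m\beta'$ have isomorphic
boundaries, and $m'q(\beta)=m\,q(\beta')$ by Proposition~\ref{prop:q}. So
$\sigma$ is well defined.

Taking $m=1$ gives (3) and Axiom~\ref{ax2}. If $\bd\beta\cong m\alpha$ and
$\bd\beta'\cong m'\alpha'$, then $-\beta$ has boundary $m(-\alpha)$, and
$m'\beta\amalg m\beta'$ has boundary $mm'(\alpha\amalg\alpha')$. This gives
Axiom~\ref{ax1}.

Finally, let $\sigma'$ satisfy both axioms, and let $(Z,X,e)$ be an $e$-manifold
with boundary $m\alpha$. Then
$m\sigma'(\alpha)=\sigma'(m\alpha)=\Sign X=m\sigma(\alpha)$, which proves (2).
\end{proof}

\section{Haefliger's invariant}\label{sec:H}

We recall the definition from \cite{H1,H2}. For a smooth embedding
$f\colon S^3\to S^6$, the sphere $f(S^3)$ bounds a proper submanifold
$X\subset D^7$ with $\Sign X=0$ and with a normal framing $(s_1,s_2,s_3)$, which
we take orthonormal. Let
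$\ell\in H^2(D^7\setminus X)\cong H^3(D^7,D^7\setminus X)$ correspond to the
Thom class, so that $\ell$ measures linking with $X$. Then
\[
  H(f)=\frac12\int_X\lambda^2,\qquad\text{where }\lambda=s_1^*\ell .
\]

\begin{proof}[Proof of Theorem~\ref{thm:H}]
The class $2\ell$ has the value $2$ on the normal spheres. It is a quasi
$e$-class because $H^2(\bd X)=0$. Its restriction to the boundary is the only
$e$-class of $(S^6,f(S^3))$, by Remark~\ref{rem:unique}. The bundle $s_1^\perp$
is trivialized by $s_2$ and $s_3$, so \eqref{eq:section} gives $\gamma=\lambda$.
By Theorem~\ref{thm:main}\,(3),
$\sigma(S^6,f(S^3))=-4\int_X\lambda^2=-8H(f)$.
\end{proof}

\section{Milnor's triple linking number}\label{sec:mu}

\subsection{Definitions and signs}\label{sec:review}

Let $L=K_1\cup K_2\cup K_3\subset S^3$ have vanishing pairwise linking numbers.
Each $K_i$ bounds a connected Seifert surface $\Sigma_i'$ missing the other two
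components, and we put these surfaces in general position. Call a triple point
positive if the normals of $\Sigma_1',\Sigma_2',\Sigma_3'$ form a positive basis
there. Milnor's invariant $\mu(L)=\bar\mu_{123}(L)$ is given by
\begin{equation}\label{eq:mu}
  \mu(L)=-\#(\Sigma_1'\cap\Sigma_2'\cap\Sigma_3').
\end{equation}
This formula is due to Cochran \cite{Co}; for the sign see
\cite[Section 2]{MM}.

Remove from each $\Sigma_i'$ a small open disk whose closure misses $K_i$ and
the other two surfaces. We obtain surfaces $\Sigma_i$ with
$\bd\Sigma_i=K_i\cup-K_{i,0}$ and with the same triple points. The knots
$K_{i,0}$ form an unlink split from $L$. Let $f_i,f_{i,0}\colon S^1\to S^3$
parametrize $K_i$ and $K_{i,0}$. With
$\theta=(\theta_1,\theta_2,\theta_3)\in T^3$, put
\[
  T_i=\{(\theta,f_i(\theta_i))\},\qquad
  T_{i,0}=\{(\theta,f_{i,0}(\theta_i))\},\qquad
  V_i=T_i\cup-T_{i,0}.
\]
The tori are oriented by projection to $T^3$, and
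$M_L=V_1\cup V_2\cup V_3\subset T^3\times S^3$. Any two $3$--component unlinks
split from $L$ are isotopic in $S^3\setminus L$, so the choice of unlink affects
$M_L$ only by an isotopy.

The definition of $\sigma$ gives $\sigma(W,-V,-e)=-\sigma(W,V,e)$. Thus the
opposite sign convention in \eqref{eq:mu} corresponds to the opposite
orientation of the tori.

\subsection{A formula for Seifert surfaces}

The proof below uses Moriyama's idea of pushing Seifert surfaces to different
depths \cite[Section 9]{M1}. The case $k=1$ is his geometric formula, which
recovers Takase's invariant \cite{Ta} for homology spheres in $S^6$.

\begin{proposition}\label{prop:seifert}
Let $W$ be a closed $6$--manifold and $V=V_1\amalg\dots\amalg V_k$ a closed
$3$--submanifold. Suppose that each $V_i$ bounds a submanifold $S_i\subset W$
disjoint from the other $V_j$, and that $e(\nu_{S_i})|_{V_i}=0$. Orient
$\nu_{S_i}$ by $TW|_{S_i}=TS_i\oplus\nu_{S_i}$, and let
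$t_i\in H^2(W\setminus V_i)$ be dual to $S_i\setminus V_i$. Then $e=2\sum_it_i$
is an $e$-class of $(W,V)$, and
\[
  \sigma(W,V,e)=\sum_{i=1}^k\Bigl(\Sign S_i-
  \int_{S_i}\bigl(e(\nu_{S_i})+2\textstyle\sum_{j>i}t_j\bigr)^2\Bigr).
\]
\end{proposition}

\begin{proof}
Choose a closed collar of $V_i$ in $S_i$ missing the other $S_j$. Let
$h_i\colon S_i\to[0,i]$ be a smooth function which equals $i$ outside the collar
and vanishes exactly on $V_i$, with $dh_i\ne0$ there. In
$Z=[-k-1,0]\times W$ define
\[
  X_i=\{(-h_i(x),x)\mid x\in S_i\},\qquad
  Y_i=\{(\tau,x)\mid x\in S_i,\ -h_i(x)\le\tau\le0\}.
\]
The $X_i\cong S_i$ are disjoint proper submanifolds, and we call their union
$X$. Let $y_i\in H^2(Z\setminus X_i)$ be dual to $Y_i\setminus X_i$, cooriented
by $\nu_{S_i}$. It restricts to $t_i$ at $\tau=0$ and to zero at $\tau=-k-1$.
Put $\tilde e=2\sum_iy_i$.

For $i<j$ we have $Y_i\cap X_j=\emptyset$. Hence $y_i|_{X_j}=0$. Also
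$y_j|_{X_i}=t_j|_{S_i}$, since $X_i$ slides inside $Y_i$ to $\{0\}\times S_i$
without meeting $X_j$.

As oriented bundles, $\nu_{X_i}\cong\R\,\bd_\tau\oplus\nu_{S_i}$. The manifold
$Y_i$ meets each normal sphere of $X_i$ once, positively, in the direction
$\bd_\tau$. So $\tilde e$ has the value $2$ on all normal spheres. The section
$s$ in the direction $-\bd_\tau$ misses $Y_i$, and $s^\perp$ is $\nu_{S_i}$ with
the reversed orientation. By \eqref{eq:section},
\[
  2\gamma|_{X_i}=2\sum_{j>i}t_j|_{S_i}+e(\nu_{S_i}).
\]
This class vanishes on $V_i$. Therefore $(Z,X,\tilde e)$ is a quasi $e$-manifold
with boundary $(W,V,e)\amalg-(W,\emptyset,0)$, and in particular $e$ is an
$e$-class. A multiple of $W$ bounds by (B), so $\sigma(W,\emptyset,0)=0$. The
formula now follows from Theorem~\ref{thm:main}\,(3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mu}}

\begin{proof}
The maps $f_i^{-1}$ and $f_{i,0}^{-1}$ have total degree zero on $\bd\Sigma_i$.
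As $\Sigma_i$ is connected, they extend to a smooth map
$\psi_i\colon\Sigma_i\to S^1$. Put
\[
  S_i=\{(\theta,x)\in T^3\times\Sigma_i\mid\theta_i=\psi_i(x)\}.
\]
Orient $S_i\cong\Sigma_i\times T^2$ by the coordinates
$(x,\theta_{i+1},\theta_{i+2})$, with indices modulo $3$. Then $\bd S_i=V_i$,
and $S_i$ misses the other $V_j$. The field $\bd/\bd\theta_i$ is nowhere tangent
to $S_i$, so $\nu_{S_i}$ is trivial. Thus Proposition~\ref{prop:seifert}
applies. The $e$-class it provides is the only one, by Remark~\ref{rem:unique},
because $H^2(T^3\times S^3)\to H^2(T_1)$ is an isomorphism.

We have $\Sign S_i=0$, since $\Sigma_i\times T^2$ has an orientation reversing
diffeomorphism. For $j\ne i$, the class $t_j|_{S_i}$ is dual to the transverse
intersection $S_i\cap S_j$. This is a closed surface whose normal bundle in
$S_i$ is a restriction of $\nu_{S_j}$, so $\int_{S_i}t_j^2=0$. The only
remaining term is
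\[
  \sigma(T^3\times S^3,M_L)=-8\int_{S_1}t_2t_3=-8\,\#(S_1\cap S_2\cap S_3).
\]

Exactly one point of $S_1\cap S_2\cap S_3$ lies over each triple point of the
$\Sigma_i$. To compare signs, extend $\psi_i$ locally to $S^3$, and let $z_i$ be
a local defining function of $\Sigma_i$ increasing along its positive normal.
Then $S_i$ is cooriented by $d(\theta_i-\psi_i)\wedge dz_i$, and
\[
  \bigwedge_{i=1}^3\bigl(d(\theta_i-\psi_i)\wedge dz_i\bigr)
  =-\,d\theta_1\wedge d\theta_2\wedge d\theta_3\wedge dz_1\wedge dz_2\wedge dz_3 .
\]
Corresponding points therefore have opposite signs. By \eqref{eq:mu},
$\#(S_1\cap S_2\cap S_3)=\mu(L)$.
\end{proof}

\end{document}
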